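\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem*{thms}{Main Theorem}
\theoremstyle{definition}
\newtheorem{deff}{Definition}
\newtheorem{examp}{Example}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\newcommand\rmi{\mathrm{i}}
\newcommand\Z{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand*\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand*\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand*\etp[1]{\mathfrak{e}\left(#1\right)}
\newcommand*\Gzt[1]{\widetilde{\Gamma_0(#1)}}
\newcommand\br{\mathbf{r}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the compatibility criterion for characters of eta-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

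\begin{abstract}
Zhou and Zhu determined when a double coset operator $T_l$ exists between two characters of eta-quotients, each twisted by a Dirichlet character. We give a short proof of their theorem, in both directions and for all levels and all integral or half-integral weights. The question is reduced to the transformation law of one eta-quotient of weight zero, and this law is obtained from Euler's series for $\eta$ by one Poisson summation. The proof does not use the explicit formula for the character of $\eta$, Dedekind sums, or any modularity criterion for eta-quotients.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Hecke Operators that Change the Character}
The discriminant function $\Delta=\eta^{24}$ is an eigenfunction of the Hecke operators. Its $24$th root, the \textit{Dedekind eta-function}
\begin{equation*}
\eta(\tau)=q^{1/24}\prod_{n\geq1}(1-q^n),\qquad q=\mathrm{e}^{2\pi\rmi\tau},\quad \Im\tau>0,
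\end{equation*}
has a nontrivial multiplier system, and for such forms one needs operators that may change the multiplier system. These were introduced by Wohlfahrt \cite{Woh57} and applied to powers of $\eta$ by van Lint \cite{vL57}.

Zhou and Zhu \cite{ZZ23} recast the theory in terms of double cosets. Their operator $T_l$ is defined when its source and target characters satisfy a compatibility condition (Definition \ref{def:comp} below). Their applications rest on the following result \cite[Theorem 3.9]{ZZ23}, stated in full as Theorem \ref{thm:main}.

\begin{thms}[Zhou--Zhu]
Take two eta-quotients of level $N$ and of equal weight, and multiply their characters by Dirichlet characters modulo $N$. The operator $T_l$ from the first product to the second is defined exactly when the conditions \eqref{eq:C1}--\eqref{eq:C4} hold.
\end{thms}

The purpose of this paper is to give a simpler proof.

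\subsection{Earlier Work on Characters of Eta-quotients}
The proof in \cite{ZZ23} starts from Petersson's explicit formula for the character of $\eta$ (see \cite[Chapter 4]{Kno70}) and compares the two characters factor by factor. It separates cases according to the parities of $l$ and of several matrix entries. It also needs a cocycle computation and, for the converse, two lemmas on the Fricke involution.

For $l=1$ the theorem contains Newman's criterion \cite{New57,New59} for the modularity of an eta-quotient of weight zero, so we prove what we need of that criterion instead of quoting it. Newman's proof uses Dedekind sums. Borcherds \cite[Theorem 6.2]{Bor00} derived a version with general weight and character from the explicit formula. The closest elementary treatment is that of Savitt \cite{Sav25}, who avoids Dedekind sums. He verifies the explicit formula on $\Gamma_0(4)$ generator by generator, following the signs of the cocycle, and combines it with a generation theorem for congruence subgroups.

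Our proof has two steps. Compatibility is shown to be a transformation law on $\Gamma_0(Nl)$ for the single function $\eta^{\br'}(l\tau)/\eta^{\br}(\tau)$, which has weight zero. That law is then computed on a set of generators by Poisson summation. In weight zero, a factor common to all the functions $\eta(n\tau)$ cancels. Consequently we never need the sign of a quadratic Gauss sum of general modulus, or the sign of a product of complex square roots. One formula, \eqref{eq:F}, covers all parities and gives both directions of the theorem.

The tools are classical. Newman used weight-zero quotients $f(l\tau)/f(\tau)$ to obtain Hecke-type relations (see \cite{New62} and the account in \cite[Section 2]{GM25}). The restriction to matrices with a diagonal entry prime to $6$ is also his \cite{New59}. Transforming theta series by means of Gauss sums goes back to Hermite \cite{Her58}, and Fischer \cite{Fis51} treated $\eta$ in this way. In particular, Lemma \ref{lem:eta} is a weak form of the known transformation law, and for $d=1$ its proof is the familiar proof of the inversion formula found, for instance, in \cite{KT23}. Our contribution is the reduction of the compatibility problem to this weak form, which can be proved in a few lines.

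\subsection{Outline and Notation}
Section \ref{sec:eta} recalls the definitions and proves the transformation law in weight zero. Section \ref{sec:comp} deduces the Main Theorem.

We write $\uhp$ for the upper half plane and put $\etp{x}=\mathrm{e}^{2\pi\rmi x}$. Square roots are principal. The entries of a matrix $\gamma$ are always called $a,b,c,d$. The symbol $\leg{\cdot}{\cdot}$ is the Kronecker--Jacobi symbol. We use quadratic reciprocity and the following standard consequence of it (see \cite[Section 2.2]{Coh07}).
\begin{itemize}
\item[(K)] If $D>0$ and $D\equiv0$ or $1\pmod 4$, then $d\mapsto\leg{D}{d}$, $d\in\Z$, is a Dirichlet character modulo $D$. It is principal only if $D$ is a square.
\end{itemize}
The other results that we quote are Euler's pentagonal number theorem \eqref{eq:Euler} and Poisson summation for a Gaussian \eqref{eq:Poisson}. Proofs of both are in \cite{KT23}.

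\section{Theta Series and Eta-quotients}
\label{sec:eta}

The double cover of $\mathrm{GL}_2^+(\mathbb{R})$ consists of the pairs $\gamma=\left(\mat abcd,\varepsilon\right)$ with $\varepsilon=\pm1$. Such a pair acts on $\uhp$ through its matrix. Put $j(\gamma,\tau)=\varepsilon\sqrt{c\tau+d}$. Pairs are multiplied by multiplying their matrices and requiring that $j(\gamma\gamma',\tau)=j(\gamma,\gamma'\tau)j(\gamma',\tau)$. The preimage of a matrix group $G$ is written $\widetilde G$. For $n\geq1$ let
\begin{equation*}
\gamma_n=\left(\mat{a}{nb}{c/n}{d},\varepsilon\right).
\end{equation*}
Then
\begin{equation}
\label{eq:gamman}
n\cdot\gamma\tau=\gamma_n(n\tau),\qquad j(\gamma_n,n\tau)=j(\gamma,\tau).
\end{equation}

The character $v_\eta$ of $\widetilde{\mathrm{SL}_2(\Z)}$ is defined by $\eta(\gamma\tau)=v_\eta(\gamma)j(\gamma,\tau)\eta(\tau)$. A family of integers $\br=(r_n)_{n\mid N}$ gives the \textit{eta-quotient} $\eta^{\br}(\tau)=\prod_{n\mid N}\eta(n\tau)^{r_n}$, which has no zeros in $\uhp$. Its weight is $k=\frac12\sum r_n$ and its character is $v_{\br}(\gamma)=\prod_{n\mid N}v_\eta(\gamma_n)^{r_n}$. By \eqref{eq:gamman},
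\begin{equation}
\label{eq:vr}
\eta^{\br}(\gamma\tau)=v_{\br}(\gamma)\,j(\gamma,\tau)^{2k}\,\eta^{\br}(\tau),\qquad\gamma\in\Gzt N.
\end{equation}
A Dirichlet character $\chi$ modulo $N$ is regarded as the character $\gamma\mapsto\chi(d)$ of $\Gzt N$.

Let $\xi$ be the Dirichlet character modulo $12$ with $\xi(\pm1)=1$ and $\xi(\pm5)=-1$. Euler's theorem reads
\begin{equation}
\label{eq:Euler}
2\eta(\tau)=\sum_{m\in\Z}\xi(m)\,\etp{\frac{m^2\tau}{24}}.
\end{equation}
Adding the four nonzero terms, we find for $\nu\in\Z$ that
\begin{equation}
\label{eq:xi}
\sum_{x\bmod 12}\xi(x)\,\etp{\frac{\nu x}{12}}=4\sin\frac{\pi\nu}{2}\sin\frac{\pi\nu}{3}=\sqrt{12}\,\xi(\nu).
\end{equation}

For a function $h$ on $\Z$ with period $L$, and for $z\in\uhp$, set
\begin{equation*}
\theta_h(z)=\sum_{m\in\Z}h(m)\,\etp{\frac{m^2z}{2L}},\qquad
\widehat h(\nu)=\frac1{\sqrt L}\sum_{m\bmod L}h(m)\,\etp{\frac{m\nu}{L}}.
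\end{equation*}
Poisson summation on each residue class modulo $L$ gives
\begin{equation}
\label{eq:Poisson}
\theta_h(z)=\sqrt{\rmi/z}\;\theta_{\widehat h}(-1/z).
\end{equation}

Finally, let $G(t,d)=\sum_{y\bmod d}\etp{ty^2/d}$. For odd $d>0$ and $s,t$ prime to $d$, we have the elementary identity\footnote{For completeness, here is the usual induction on $d$. If $d=p$ is prime, counting square roots gives $G(t,p)=\sum_x\leg xp\etp{tx/p}=\leg tpG(1,p)$. If $d=d_1d_2$ with coprime factors, then $G(t,d)=G(td_2,d_1)G(td_1,d_2)$. If $p^2\mid d$, the shift $y\mapsto y+d/p$ multiplies the term of index $y$ by $\etp{2ty/p}$, so the terms with $p\nmid y$ cancel and $G(t,d)=p\,G(t,d/p^2)$.}
\begin{equation}
\label{eq:Gauss}
G(st,d)=\leg sd G(t,d).
\end{equation}

\begin{lemm}
\label{lem:eta}
Let $d>0$ be prime to $6$. There is a constant $\kappa_d\neq0$ such that, for all integers $b,c$ with $bc\equiv-1\pmod d$ and all $z\in\uhp$,
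\begin{equation}
\label{eq:eta}
\eta\left(\frac{b+z}{d}\right)=\kappa_d\leg bd\etp{\frac{d(b-c)}{24}}\sqrt{\rmi/z}\;\eta\left(\frac{c-1/z}{d}\right).
\end{equation}
\end{lemm}

\begin{proof}
The number $u=(1-d^2)/24$ is an integer prime to $d$, and
\begin{equation}
\label{eq:split}
\frac1{24d}=\frac d{24}+\frac ud.
\end{equation}
For $t\in\Z$ put $h_t(m)=\xi(m)\etp{tm^2/(24d)}$. Since $m^2\equiv1\pmod{24}$ whenever $\xi(m)\neq0$, we have
\begin{equation}
\label{eq:ht}
h_t(m)=\etp{\frac{dt}{24}}\xi(m)\,\etp{\frac{utm^2}{d}}.
\end{equation}
Thus $h_t$ has period $L=12d$, and $\theta_{h_t}(z)=2\eta((t+z)/d)$ by \eqref{eq:Euler}.

By \eqref{eq:split}, $\etp{m\nu/L}=\etp{dm\nu/12}\etp{2um\nu/d}$. The Chinese remainder theorem therefore gives
\begin{equation*}
\widehat{h_b}(\nu)=\frac{\etp{db/24}}{\sqrt{12d}}\sum_{x\bmod12}\xi(x)\,\etp{\frac{d\nu x}{12}}\sum_{y\bmod d}\etp{\frac{u(by^2+2\nu y)}{d}}.
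\end{equation*}
The first sum is $\sqrt{12}\,\xi(d)\xi(\nu)$ by \eqref{eq:xi}. Since $by^2+2\nu y\equiv b(y-c\nu)^2+c\nu^2\pmod d$, the second is $G(ub,d)\,\etp{uc\nu^2/d}$. Using \eqref{eq:Gauss}, and \eqref{eq:ht} with $t=c$, we obtain
\begin{equation*}
\widehat{h_b}=\kappa_d\leg bd\etp{\frac{d(b-c)}{24}}h_c,\qquad\kappa_d=\frac{\xi(d)G(u,d)}{\sqrt d}.
\end{equation*}
Now \eqref{eq:eta} is \eqref{eq:Poisson} for $h=h_b$. As $\eta$ has no zeros, $\kappa_d\neq0$.
\end{proof}

For $M\geq1$, let $X_M$ be the set of matrices in $\Gamma_0(M)$ whose entry $d$ is positive and prime to $6$. It contains the identity, $T=\mat1101$ and $U=\mat10M1$.

\begin{prop}
\label{prop:zero}
Let $F(\tau)=\prod_{n\mid M}\eta(n\tau)^{s_n}$, where the $s_n$ are integers with sum zero. Put $A=\sum ns_n$ and $B=\sum(M/n)s_n$. Then for $\gamma\in X_M$,
\begin{equation}
\label{eq:F}
\frac{F(\gamma\tau)}{F(\tau)}=\etp{\frac d{24}\left(Ab-B\frac cM\right)}\prod_{n\mid M}\leg nd^{s_n}.
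\end{equation}
\end{prop}

\begin{proof}
Let $z=\tau/(c\tau+d)\in\uhp$. Then $(b+z)/d=\gamma\tau$ and $(c-1/z)/d=-1/\tau$. For $n\mid M$, Lemma \ref{lem:eta} with $(nb,c/n,nz)$ in place of $(b,c,z)$ gives
\begin{equation*}
\eta(n\cdot\gamma\tau)=\left[\kappa_d\leg bd\sqrt{\rmi/z}\right]\leg nd\etp{\frac{d(nb-c/n)}{24}}\frac{\eta(-1/(n\tau))}{\sqrt n}.
\end{equation*}
Raise this to the power $s_n$ and multiply over $n$. The bracket is nonzero and independent of $n$, so it cancels. Hence $F(\gamma\tau)$ is the right-hand side of \eqref{eq:F} times a function of $\tau$ that does not depend on $\gamma$. Taking $\gamma$ to be the identity shows that this function is $F(\tau)$.
\end{proof}

\begin{lemm}
\label{lem:gen}
If $c\neq0$ and $\gcd(c,d)=1$, then $d+c\Z$ contains a positive integer prime to $6$. Consequently $X_M$ generates $\Gamma_0(M)$.
\end{lemm}

\begin{proof}
For $p=2,3$, the condition $p\nmid d+ct$ excludes at most one class of $t$ modulo $p$. So a whole class of $t$ modulo $6$ is allowed, and it contains a $t$ with $d+ct>0$. If $\gamma\in\Gamma_0(M)$ has $c\neq0$, then $\gamma T^t\in X_M$ for this $t$. If $c=0$, apply the same argument to $\gamma U$.
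\end{proof}

\section{Compatibility of Characters}
\label{sec:comp}

Fix positive integers $N$ and $l$, and put $\Gamma=\Gzt N$ and $\alpha=\left(\mat100l,1\right)$. The following definition is from \cite[Section 3]{ZZ23}.

\begin{deff}
\label{def:comp}
Two characters $v_1$ and $v_2$ of $\Gamma$ are \textit{$\alpha$-compatible} if $v_1(\gamma)=v_2(\alpha^{-1}\gamma\alpha)$ whenever both $\gamma$ and $\alpha^{-1}\gamma\alpha$ lie in $\Gamma$.
\end{deff}

This says precisely that $w(g\alpha g')=v_1(g)v_2(g')$ is a well-defined function on $\Gamma\alpha\Gamma$. It is thus the condition under which one can form the operator
\begin{equation*}
T_lf=\sum_{\beta\in\Gamma\backslash\Gamma\alpha\Gamma}w(\beta)^{-1}f\vert_k\beta,\qquad (f\vert_k\beta)(\tau)=l^{k/2}j(\beta,\tau)^{-2k}f(\beta\tau),
\end{equation*}
from forms of weight $k$ and character $v_1$ to those of character $v_2$.

\begin{lemm}
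\label{lem:reduce}
Let $\eta^{\br}$ and $\eta^{\br'}$ be eta-quotients of level $N$ and of equal weight, and let $\chi,\chi'$ be Dirichlet characters modulo $N$. Put
\begin{equation*}
F(\tau)=\frac{\eta^{\br'}(l\tau)}{\eta^{\br}(\tau)},\qquad\omega=\chi\chi'^{-1}.
\end{equation*}
Then $\chi v_{\br}$ and $\chi'v_{\br'}$ are $\alpha$-compatible if and only if
\begin{equation}
\label{eq:law}
F(\gamma\tau)=\omega(d)F(\tau)
\end{equation}
for every $\gamma\in\Gamma_0(Nl)$.
\end{lemm}

\begin{proof}
Let $\gamma=\left(\mat abcd,\varepsilon\right)\in\Gamma$. Both $\gamma\alpha$ and $\alpha\gamma_l$ have the matrix $\mat a{bl}c{dl}$ and the factor $j=\varepsilon\sqrt l\sqrt{c\tau/l+d}$. So $\alpha^{-1}\gamma\alpha=\gamma_l$, and this lies in $\Gamma$ exactly when $Nl\mid c$. Compatibility therefore means that $v_{\br'}(\gamma_l)/v_{\br}(\gamma)=\omega(d)$ on $\Gzt{Nl}$. Since the weights are equal, \eqref{eq:gamman} and \eqref{eq:vr} give $v_{\br'}(\gamma_l)/v_{\br}(\gamma)=F(\gamma\tau)/F(\tau)$.
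\end{proof}

We can now prove the theorem of Zhou and Zhu.

\begin{thm}
\label{thm:main}
Let $\br=(r_n)_{n\mid N}$ and $\br'=(r'_n)_{n\mid N}$ be families of integers with $\sum r_n=\sum r'_n=2k$, and let $\chi,\chi'$ be Dirichlet characters modulo $N$. Put $\delta=l^{2|k|}\prod_{2\nmid r_n-r'_n}n$. For $\chi v_{\br}$ and $\chi'v_{\br'}$ to be $\alpha$-compatible, it is necessary and sufficient that
\begin{gather}
l\sum_{n\mid N}\frac Nnr_n\equiv\sum_{n\mid N}\frac Nnr'_n\pmod{24},\label{eq:C1}\\
\sum_{n\mid N}nr_n\equiv l\sum_{n\mid N}nr'_n\pmod{24},\label{eq:C2}\\
\delta\equiv1\pmod4\quad\text{if $Nl$ is odd},\label{eq:C3}\\
\chi(d)\chi'(d)^{-1}=\leg\delta d\quad\text{for all nonzero integers $d$ prime to $Nl$}.\label{eq:C4}
\end{gather}
The untwisted characters $v_{\br}$ and $v_{\br'}$ are $\alpha$-compatible exactly when \eqref{eq:C1} and \eqref{eq:C2} hold and $\delta$ is a square.
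\end{thm}

\begin{proof}
Let $M=Nl$, and let $F$ and $\omega$ be as in Lemma \ref{lem:reduce}. Proposition \ref{prop:zero} applies to $F$, with
\begin{gather*}
A=l\sum_{n\mid N}nr'_n-\sum_{n\mid N}nr_n,\qquad
B=\sum_{n\mid N}\frac Nnr'_n-l\sum_{n\mid N}\frac Nnr_n,\\
\prod_{n\mid M}\leg nd^{s_n}=\leg ld^{2k}\prod_{n\mid N}\leg nd^{r'_n-r_n}=\leg\delta d.
\end{gather*}
The matrices in $\Gamma_0(M)$ that satisfy \eqref{eq:law} form a subgroup. So, by Lemmas \ref{lem:gen} and \ref{lem:reduce}, compatibility is equivalent to
\begin{equation*}
\omega(d)=\leg\delta d\etp{\frac d{24}\left(Ab-B\frac cM\right)}\qquad\text{for all }\gamma\in X_M.
\end{equation*}
For $\gamma=U$ this says $24\mid B$, which is \eqref{eq:C1}. For $\gamma=T$ it says $24\mid A$, which is \eqref{eq:C2}. When both hold, the exponential is always $1$. The entries $d$ occurring in $X_M$ are exactly the positive integers prime to $6M$. Hence compatibility is equivalent to \eqref{eq:C1}, \eqref{eq:C2} and
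\begin{equation}
\label{eq:star}
\omega(d)=\leg\delta d\qquad\text{for all $d>0$ prime to $6M$}.
\end{equation}
Since \eqref{eq:C4} contains \eqref{eq:star}, the four conditions are sufficient.

For necessity, assume \eqref{eq:star}, and note that every prime factor of $\delta$ divides $M$. If $M$ is odd, take $d=1+6M\delta$. Then $d\equiv3\pmod4$, and reciprocity gives
\begin{equation*}
1=\omega(d)=\leg\delta d=(-1)^{(\delta-1)/2}.
\end{equation*}
This proves \eqref{eq:C3}. Whatever the parity of $M$, the integer $D=M^2\delta$ is therefore $0$ or $1$ modulo $4$. It has the same prime factors as $M$, and $\leg\delta d=\leg Dd$ for $d$ prime to $M$. By (K), both sides of \eqref{eq:C4} depend only on $d$ modulo $D$. By Lemma \ref{lem:gen}, the class $d+D\Z$ contains a positive integer prime to $6$, to which \eqref{eq:star} applies. This proves \eqref{eq:C4}.

Finally, let $\chi$ and $\chi'$ be principal. If $\delta$ is a square, then \eqref{eq:star} holds. Conversely, \eqref{eq:star} implies \eqref{eq:C4}, which now says that $\leg D\cdot$ is principal. By (K), $D$ is a square, and hence so is $\delta$.
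\end{proof}

\begin{rema}
Condition \eqref{eq:C3} may be omitted from the theorem, because \eqref{eq:C4} implies \eqref{eq:star} and \eqref{eq:star} implies \eqref{eq:C3}.
\end{rema}

\begin{examp}
Take $N=2$, $(r_1,r_2)=(-3,7)$ and $(r'_1,r'_2)=(1,3)$. Then
\begin{equation*}
F(\tau)=\frac{\eta(l\tau)\eta(2l\tau)^3\eta(\tau)^3}{\eta(2\tau)^7},\qquad A=7l-11,\qquad B=5-l,\qquad\delta=l^4.
\end{equation*}
So $T_l$ is defined from $v_{\br}$ to $v_{\br'}$ exactly when $l\equiv5\pmod{24}$, in agreement with \cite[Example 1]{ZZ23}.
\end{examp}

\begin{thebibliography}{99}

\bibitem{Woh57}
K. Wohlfahrt, \"Uber Operatoren Heckescher Art bei Modulformen reeller Dimension, Math. Nachr. 16 (1957) 233--256.

\bibitem{vL57}
J. H. van Lint, Hecke Operators and Euler Products, Ph.D. thesis, Utrecht, 1957.

\bibitem{ZZ23}
H.-G. Zhou, X.-J. Zhu, Double coset operators and eta-quotients, J. Number Theory 249 (2023) 537--601.

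\bibitem{Kno70}
M. I. Knopp, Modular Functions in Analytic Number Theory, Markham, Chicago, 1970.

\bibitem{New57}
M. Newman, Construction and application of a class of modular functions, Proc. London Math. Soc. (3) 7 (1957) 334--350.

\bibitem{New59}
M. Newman, Construction and application of a class of modular functions II, Proc. London Math. Soc. (3) 9 (1959) 373--387.

\bibitem{Bor00}
R. E. Borcherds, Reflection groups of Lorentzian lattices, Duke Math. J. 104 (2000) 319--366.

\bibitem{Sav25}
D. Savitt, An elementary proof of Newman's eta-quotient theorem, arXiv:2507.16225 (2025).

\bibitem{New62}
M. Newman, Modular forms whose coefficients possess multiplicative properties II, Ann. of Math. (2) 75 (1962) 242--250.

\bibitem{GM25}
F. Garvan, C. Morrow, Multiplicative congruences for Andrews's even parts below odd parts function and related infinite products, arXiv:2505.01344 (2025).

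\bibitem{Her58}
C. Hermite, Sur quelques formules relatives \`a la transformation des fonctions elliptiques, J. Math. Pures Appl. (2) 3 (1858) 26--36.

\bibitem{Fis51}
W. Fischer, On Dedekind's function $\eta(\tau)$, Pacific J. Math. 1 (1951) 83--95.

\bibitem{KT23}
Z.-Y. Kong, L.-P. Teo, An elementary proof of the transformation formula for the Dedekind eta function, arXiv:2302.03280 (2023).

\bibitem{Coh07}
H. Cohen, Number Theory, Volume I: Tools and Diophantine Equations, Graduate Texts in Mathematics 239, Springer, New York, 2007.

\end{thebibliography}

\end{document}
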